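\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mst}{\mathit{MST}}

\title{\MakeUppercase{Interference in Random Networks, Simplified}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the bounds of Devroye and Morin
(2012) on the interference of $n$ uniform random points in $[0,1]^d$.  With
high probability: (1)~some connected graph on the points has interference
$O((\log n)^{1/3})$; (2)~every connected graph on them has interference
$\Omega((\log n)^{1/4})$; and (3)~their minimum spanning tree has interference
$\Theta((\log n)^{1/2})$.  The proof uses neither $\varepsilon$-nets nor the
second moment method, and it gives (1) in every constant dimension, without
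the factor $(\log\log n)^{1/2}$ previously needed for $d\ge3$.  A separate
section refines the argument to show that (2) is tight.
\end{abstract}

\section{Introduction}

The interference of a wireless network, as defined by von Rickenbach et al.\
\cite{vR05,rwz09}, is the largest number of transmitters that can be heard at
one node.  For badly placed nodes, every connected network has interference of
order at least $\sqrt n$.  Devroye and Morin \cite{dm12} proved that for
randomly placed nodes a small power of $\log n$ is enough.

The hardest step of their upper bound is imported from Halld\'orsson and
Tokuyama \cite{ht08}, who connect any $k$ points in the plane with
interference $O(\sqrt k)$.  That construction chooses a set of hubs so that
\emph{every} point has a hub nearby.  Such a set is obtained as an
$\varepsilon$-net.  A special net is needed in the plane, and in higher
dimensions the construction loses a factor $\sqrt{\log k}$.

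Our main observation is that the hubs need not serve every point.  A random
sample of $\sqrt k$ hubs serves most points, by linearity of expectation.  The
hubs and the unserved points then form an instance of half the size, and
$\sqrt k+\sqrt{k/2}+\cdots=O(\sqrt k)$.  This works in every dimension.  We
also shorten the lower bound, by replacing a second moment calculation with a
product of conditional probabilities.

\subsection{The Model}

Let $G$ be a graph on a finite set $V\subset\R^d$.  We write $\|xy\|$ for
Euclidean distance and $B(x,r)$ for the closed ball with center $x$ and radius
$r$.  A vertex $p$ \emph{reaches} a point $x$ \emph{along} an edge $pq$ if
$\|px\|\le\|pq\|$.  Let $I(x,G)$ be the number of vertices that reach $x$
along some edge, and define
\[
  I(G)=\max_{x\in V}I(x,G),\qquad
  I(V)=\min\{I(G): G\text{ is a connected graph on }V\}.
\]
Our upper bounds hold for the larger quantity
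$I^*(G)=\max_{x\in\R^d}I(x,G)$, which satisfies
$I^*(G\cup G')\le I^*(G)+I^*(G')$.  We write $\mst(V)$ for a Euclidean minimum
spanning tree of $V$.  The dimension $d\ge1$ is fixed, implied constants depend
only on $d$, and \emph{with high probability} means with probability $1-o(1)$
as $n\to\infty$.

\begin{thm}\label{thm:upper}
If $V$ consists of $n$ independent uniform points of $[0,1]^d$, then with high
probability
\begin{enumerate}
\item $I(\mst(V))=O((\log n)^{1/2})$; and
\item $I(V)=O((\log n)^{1/3})$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:lower}
For the same $V$, with high probability
\begin{enumerate}
\item $I(\mst(V))=\Omega((\log n)^{1/2})$; and
\item $I(V)=\Omega((\log n)^{1/4})$.
\end{enumerate}
\end{thm}

These are Theorems~1 and~2 of \cite{dm12}, except that the bound on $I(V)$ in
Theorem~1 there has an extra factor $(\log\log n)^{1/2}$ when $d\ge3$.  Devroye
and Morin ask which exponent between $1/4$ and $1/3$ is correct.  A refinement
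of our hub construction gives the answer.

\begin{thm}\label{thm:tight}
For the same $V$, with high probability $I(V)=\Theta((\log n)^{1/4})$.
\end{thm}

\subsection{Related Work}

Table~\ref{tab:related} compares the bounds in this paper with earlier ones.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|l|}\hline
Ref. & Dimension & Points & Bound\\ \hline
\cite{vR05} & $d=1$ & worst case & $I(V)=\Theta(n^{1/2})$\\
\cite{ht08} & $d=2$ & arbitrary & $I(V)=O(n^{1/2})$\\
\cite{ht08} & $d\ge3$ & arbitrary & $I(V)=O((n\log n)^{1/2})$\\
Lemma~\ref{lem:hubs} & $d\ge1$ & arbitrary & $I(V)=O(n^{1/2})$\\ \hline
\cite{kkmns10} & $d=1$ & random & $I(\mst(V))=\Theta((\log n)^{1/2})$\\
\cite{kdh11} & $d\ge2$ & random & $I(\mst(V))=O(\log n)$\\
\cite{dm12} & $d\ge1$ & random & $I(\mst(V))=\Theta((\log n)^{1/2})$\\
\cite{dm12} & $d\ge1$ & random & $I(V)=\Omega((\log n)^{1/4})$\\
\cite{dm12} & $d\le2$ & random & $I(V)=O((\log n)^{1/3})$\\
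\cite{dm12} & $d\ge3$ & random & $I(V)=O((\log n)^{1/3}(\log\log n)^{1/2})$\\
Theorem~\ref{thm:tight} & $d\ge1$ & random & $I(V)=\Theta((\log n)^{1/4})$\\
\hline
\end{tabular}
\caption{Bounds for $n$ points.  Those for random points hold with high
probability.}
\label{tab:related}
\end{table}

Hubs were introduced on the line by von Rickenbach et al.\ \cite{vR05} and
carried to higher dimensions by Halld\'orsson and Tokuyama \cite{ht08}.  De
Carufel et al.\ \cite{dkk15} extend the $\varepsilon$-net construction to
moving points, with interference $O(\sqrt{n\log n})$.  These
higher-dimensional constructions are analyzed with cones, as is ours;
Lemma~\ref{lem:cones} below is essentially due to Stone \cite{s77}.  The
pattern of sampling, discarding the points that the sample serves, and
repeating is the \emph{successive sampling} that Mettu and Plaxton \cite{mp04}
use for clustering.  Rounds of nearest-neighbour edges give interference
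$O(\log n)$ in the directed version of the problem \cite{fwz04,rwz09}.  We have
not found the bound of Lemma~\ref{lem:hubs} for $d\ge3$, or the upper bound of
Theorem~\ref{thm:tight}, in the literature.

From Devroye and Morin \cite{dm12} we keep the plan of treating small grid
cells with hubs and larger scales with a spanning tree, together with their
cell sizes.  Lemma~\ref{lem:mst} is their packing lemma, which goes back to
\cite{kdh11,msz11}.  Joining two cells by a single edge appears in Korman
\cite{k11}.  Our lower bound uses a looser form of the Zeno configurations of
\cite{dm12} and the counting argument of \cite{vR05,dm12}.  All of these
ingredients are proved below.

Sections~\ref{sec:upper} and~\ref{sec:lower} contain the complete proofs of
Theorems~\ref{thm:upper} and~\ref{thm:lower}.  Section~\ref{sec:tight}, which
they do not depend on, proves Theorem~\ref{thm:tight}.  Throughout, $n$ is
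large and $L=\ln n$.

\section{Proof of the Upper Bounds (Theorem~\ref{thm:upper})}\label{sec:upper}

Given a point $x$, partition $\R^d\setminus\{x\}$ into $O(1)$ \emph{cones}
with apex $x$, so that any two points of one cone subtend an angle less than
$\pi/3$ at $x$.  By the law of cosines,
\begin{equation}\label{eq:cone}
  \text{if $p$ and $q$ lie in one cone and $\|xq\|\le\|xp\|$, then
  $\|pq\|<\|px\|$.}
\end{equation}

\begin{lem}\label{lem:cones}
Consider closed balls with distinct centers in a finite set $U\subset\R^d$,
each having at most $m$ points of $U$ in its interior, where $m\ge1$.  Every
point $x$ lies in $O(m)$ of these balls.
\end{lem}

\begin{proof}
Fix a cone at $x$.  Among the centers in this cone whose balls contain $x$,
let $p$ be farthest from $x$.  By \eqref{eq:cone}, all of them are interior to
the ball of $p$, so there are at most $m$.  Sum over the cones, and add one
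for a possible center at $x$.
\end{proof}

The next lemma replaces the $\varepsilon$-net construction.

\begin{lem}\label{lem:hubs}
Every set $U$ of $k$ points in $\R^d$ has a connected graph $G$ with
$I^*(G)=O(\sqrt k)$.
\end{lem}

\begin{proof}
If $k<100$, take any tree.  Otherwise let $m=\lceil\sqrt k\rceil$, and let
$N(p)$ consist of the $m$ points of $U$ nearest to $p$, including $p$, with
ties broken arbitrarily.  Draw $m$ \emph{hubs} independently and uniformly
from $U$.  Say that $p$ is \emph{missed} if $N(p)$ contains no hub.  This has
probability $(1-m/k)^m\le1/e$, so we can fix a draw that misses at most $k/e$
points.

Join each point $p$ that is neither a hub nor missed to one hub $q\in N(p)$.
The points of $U$ interior to $B(p,\|pq\|)$ all belong to $N(p)$, so by
Lemma~\ref{lem:cones} any $x$ is reached by $O(m)$ non-hubs.  It is also
reached by at most $m$ hubs.  These edges therefore have $I^*=O(\sqrt k)$.

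It remains to connect the hubs and the missed points.  There are at most
$k/e+m\le k/2$ of them, and we connect them recursively.  The total
interference is $O(\sqrt k+\sqrt{k/2}+\sqrt{k/4}+\cdots)=O(\sqrt k)$.
\end{proof}

Longer edges will come from the minimum spanning tree.

\begin{lem}\label{lem:mst}
For any finite $V\subset\R^d$ and $0<r\le R$, the edges of $\mst(V)$ with
length in $(r,R]$ have $I^*=O(1+\log(R/r))$.
\end{lem}

\begin{proof}
Splitting $(r,R]$ into dyadic ranges, we may assume that $R=2r$.  An edge along
which $x$ is reached then has both ends in $B(x,4r)$.  Partition this ball
into $O(1)$ pieces of diameter at most $r$.  Each such edge joins two
different pieces, so it suffices to show that no two of them join the same
pair.

Suppose that $pq$ and $p'q'$ do, with $\|pp'\|\le r$ and $\|qq'\|\le r$.
Deleting $pq$ leaves two subtrees.  By symmetry, assume that $p'q'$ lies in
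the one containing $p$.  Then $qq'$ reconnects the tree and is shorter than
$pq$, a contradiction.
\end{proof}

Now let $V$ be random.  For $0<v<1$, the \emph{$v$-grid} cuts each side of
$[0,1]^d$ into $\lfloor v^{-1/d}\rfloor$ equal parts.  Its cells have volume
between $v$ and $2^dv$.  We call the $(2L/n)$-grid \emph{coarse}.  Given a
parameter $s\in[1,L]$, we call the $(2^{-d}e^{-s}/n)$-grid \emph{fine}.

\begin{lem}\label{lem:cells}
With high probability, every coarse cell contains a point of $V$ and every fine
cell contains at most $3L/s$ points of $V$.
\end{lem}

\begin{proof}
There are at most $n$ coarse cells, and each is empty with probability at most
$(1-2L/n)^n\le n^{-2}$.  There are $O(n^2)$ fine cells, and each contains
$K=\lceil3L/s\rceil$ or more points with probability at most
$\binom nK(e^{-s}/n)^K\le e^{-sK}\le n^{-3}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
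Assume the conclusion of Lemma~\ref{lem:cells}.  Let $r$ be the diameter of a
fine cell and let $R$ be twice the diameter of a coarse cell, so that
$R/r=O((Le^s)^{1/d})$.  No coarse cell is empty, so the pairs of points at
distance at most $R$ form a connected graph on $V$.  Hence $\mst(V)$ has no
edge longer than $R$.  Call an edge \emph{long} if its length exceeds $r$, and
\emph{short} otherwise.  By Lemma~\ref{lem:mst}, the long edges of $\mst(V)$
have $I^*=O(s+\log L)$.  A short edge along which $x$ is reached has both ends
in $B(x,2r)$, and this ball meets only $O(1)$ fine cells.

For Part~1, these cells contain $O(L/s)$ points in all.  Thus
\[
  I^*(\mst(V))=O(L/s+s+\log L),
\]
which is $O(L^{1/2})$ for $s=L^{1/2}$.

For Part~2, connect the points inside each fine cell by Lemma~\ref{lem:hubs}.
For each pair of fine cells joined by an edge of $\mst(V)$, add one such edge.
The resulting graph $G$ is connected, and its long edges belong to $\mst(V)$.
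The short edges along which $x$ is reached come from the graphs of $O(1)$
cells, each contributing $O(\sqrt{L/s})$, and from $O(1)$ pairs of cells, each
contributing at most two.  Thus
\[
  I^*(G)=O\bigl(\sqrt{L/s}+s+\log L\bigr),
\]
which is $O(L^{1/3})$ for $s=L^{1/3}$.
\end{proof}

\section{Proof of the Lower Bounds (Theorem~\ref{thm:lower})}\label{sec:lower}

Given $c\in\R^d$, list the points of $V$ as $z_1,\ldots,z_n$ in order of
increasing distance from $c$.  For $k<n$, say that $V$ has a \emph{$k$-chain}
at $c$ if
\[
  \|cz_i\|\le\tfrac13\|cz_{i+1}\|\qquad\text{for }i=1,\ldots,k.
\]

\begin{lem}\label{lem:chain}
If $V$ has a $k$-chain, then $I(V)\ge\sqrt k$ and $I(\mst(V))=\Omega(k)$.
\end{lem}

\begin{proof}
Let $G$ be a connected graph on $V$ with maximum degree $\Delta$.  For
$i\le k$, call $z_i$ \emph{outward} if it has a neighbour $z_j$ with $j>i$.  In
that case $\|z_iz_j\|\ge2\|cz_i\|\ge\|z_iz_1\|$, so $z_i$ reaches $z_1$.  There
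are therefore at most $I(G)$ outward points.  Every other $z_i$ with $i\le k$
has a neighbour of smaller index, and this neighbour is outward.  Hence
\[
  k\le(\Delta+1)\,I(G).
\]
A vertex is reached by itself and by its neighbours, so $\Delta+1\le I(G)$,
which gives the first claim.  For $G=\mst(V)$ we have $\Delta=O(1)$, which
gives the second.  Indeed, if a vertex $x$ had two neighbours $p,q$ in one
cone, with $\|xq\|\le\|xp\|$, then by \eqref{eq:cone} replacing $xp$ with $pq$
would shorten the tree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By Lemma~\ref{lem:chain}, it suffices to find a $k$-chain with
$k=\lfloor\sqrt{L/(8d)}\rfloor$.  Inscribe an open ball in each cell of the
$n^{-1/2}$-grid.  This gives $\Theta(\sqrt n)$ disjoint balls of volume
$a=\Theta(n^{-1/2})$.  A given ball contains $k$ or fewer points with
probability at most $\binom nk(1-a)^{n-k}=e^{-\Omega(\sqrt n)}$.  So, with high
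probability, every ball contains more than $k$ points.  Condition on any
assignment of the points to the balls (or to none) for which this holds.  The
points remain independent, and each point assigned to a ball is uniform in it.

Consider one ball, with center $c$.  It contains $z_1,\ldots,z_{k+1}$.  For
$i\le k$, given $z_{i+1},\ldots,z_{k+1}$, the set $\{z_1,\ldots,z_i\}$ is
distributed as $i$ independent uniform points in $B(c,\|cz_{i+1}\|)$.  The
conditional probability that $\|cz_i\|\le\frac13\|cz_{i+1}\|$ is therefore
$3^{-di}$.  Multiplying for $i=k,\ldots,1$, there is a $k$-chain at $c$ with
probability
\[
  3^{-dk(k+1)/2}\ge3^{-L/8}\ge n^{-1/4}.
\]
These events are independent for different balls, so all of them fail with
probability at most $(1-n^{-1/4})^{\Omega(\sqrt n)}=o(1)$.
\end{proof}

\section{Proof of the Tight Bound (Theorem~\ref{thm:tight})}\label{sec:tight}

A round of Lemma~\ref{lem:hubs} on $k$ points costs $O(\sqrt k)$.  We show that
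a round can also be charged to the \emph{spread} of the points, the ratio of
their largest distance to their smallest.  The new step is that each hub turns
away its farthest applicants.

\begin{lem}\label{lem:round}
Let $U\subset\R^d$ have $k\ge2$ points and spread at most $e^h$, where
$h\ge1$.  Some graph on $U$ has at most $7k/8$ components and
$I^*=O(\sqrt h)$.
\end{lem}

\begin{proof}
Let $t=\lceil\sqrt h\rceil$, and let $\nu(p)$ be the distance from $p$ to its
nearest neighbour in $U$.  Call $p$ \emph{crowded} if $B(p,4\nu(p))$ contains
at least $4t$ other points of $U$, and in that case let $N(p)$ consist of the
$4t$ nearest of them.  Otherwise call $p$ \emph{lonely}, and join it to a
nearest neighbour.

Make each point a hub independently with probability $1/(4t)$.  Each crowded
point $p$ \emph{applies} to one hub in $N(p)$ if there is any, which happens
with probability at least $1-1/e>1/2$.  Each hub rejects its $t$ farthest
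applicants, or all of them if it has fewer, and is joined to the rest.  The
expected number of rejections is at most $t\cdot k/(4t)=k/4$.  So for some
choice of hubs at least $k/2-k/4=k/4$ points are lonely or accepted.  None of
these is isolated, so there are at most $7k/8$ components.

Fix $x\in\R^d$.  A vertex can reach $x$ in three roles, which we count
separately.

\emph{Ends of lonely points' edges.}  If $x$ is reached along the edge chosen
by a lonely point $p$, then $\|px\|\le2\nu(p)$.  Among such points take $p$
with $\nu(p)$ largest.  All of them lie in $B(p,4\nu(p))$, so there are at most
$4t$, and their edges have at most $8t$ ends.

\emph{Accepted applicants.}  By Lemma~\ref{lem:cones} with $m=4t$, only $O(t)$
of these reach $x$ along the edge to their hub.

\emph{Hubs.}  If a hub $q$ reaches $x$ along the edge to an applicant, then it
has rejected $t$ applicants $p$ with $\|pq\|\ge\|qx\|$.  Each of them satisfies
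$\|px\|\le2\|pq\|\le8\nu(p)$.  Only $O(h)$ points of $U$ satisfy
$\|px\|\le8\nu(p)$.  Indeed, the values of $\nu$ fall into $O(h)$ ranges
$(\rho,2\rho]$, and the points in question from one range lie in $B(x,16\rho)$
and are more than $\rho$ apart.  No point applies to two hubs, so there are
$O(h/t)=O(\sqrt h)$ such hubs.
\end{proof}

For random points, the more points a set has, the smaller the spread we can
guarantee for half of it.

\begin{lem}\label{lem:spread}
With high probability, every set of $k\ge4$ points of $V$ in one coarse cell
has a subset with more than $k/2$ points and spread at most
$\sqrt d\,L^3e^{12L/k}$.
\end{lem}

\begin{proof}
Let $w$ be the side of a coarse cell, so that $nw^d=O(L)$, and put
$\delta_j=L^{-3}e^{-3L/j}$.  Call a pair of points \emph{$j$-close} if their
distance is at most $\delta_jw$.  A given coarse cell contains $j$ disjoint
$j$-close pairs with probability at most
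\[
  \bigl(n^2\,w^d\,(2\delta_jw)^d\bigr)^j
  \le\bigl(O(L^2)\,\delta_j\bigr)^j\le n^{-3}.
\]
With high probability, then, this happens for no cell and no $j\le n$.  Given
$k$ points in a cell, take $j=\lceil k/4\rceil$ and delete a maximal family of
disjoint $j$-close pairs.  Fewer than $k/4$ pairs are deleted, and all
remaining distances lie between $\delta_jw$ and $\sqrt d\,w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
The lower bound is in Theorem~\ref{thm:lower}.  For the upper bound, assume the
conclusions of Lemma~\ref{lem:spread} and of Lemma~\ref{lem:cells} with $s=1$.
Each coarse cell is nonempty and meets $O(L)$ fine cells, so it contains
$O(L^2)$ points.

Let $U$ initially be the set of points in one coarse cell.  While
$k=|U|>\sqrt L$, apply Lemma~\ref{lem:round} to the subset given by
Lemma~\ref{lem:spread}, and keep in $U$ only one point from each component of
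the resulting graph on $U$.  Such a round leaves at most $15k/16$ points and
adds
\[
  O\bigl(\sqrt{L/k}+\sqrt{\log L}\bigr)
\]
to $I^*$.  The values of $k$ decrease geometrically and exceed $\sqrt L$, so
the first terms sum to $O(L^{1/4})$.  There are $O(\log L)$ rounds, so the
second terms sum to $O((\log L)^{3/2})=O(L^{1/4})$.  When $|U|\le\sqrt L$,
connect $U$ by Lemma~\ref{lem:hubs}, at a further cost of $O(L^{1/4})$.  The
points of the cell are now connected.

Finally, choose one point in each coarse cell, and join the chosen points of
cells that share a facet.  The whole graph is connected and its edges are at
most twice the diameter of a cell.  Any $x$ is therefore reached only from
$O(1)$ cells, each contributing $O(L^{1/4})$.
\end{proof}

\section{Discussion}

\paragraph{Summary.}
Hubs that serve a constant fraction of the points, chosen repeatedly, do the
work of an $\varepsilon$-net with no logarithmic loss.  This gives an
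elementary proof of the bounds of Devroye and Morin.  With one more rule for
the hubs, it shows that the optimal interference of random points is
$\Theta((\log n)^{1/4})$ in every constant dimension.

\paragraph{Connecting in One Round.}
Devroye and Morin proposed closing the gap through the conjecture that
$I(V)=O(\sqrt{I(\mst(V))})$ for every $V$.  The Cantor-type sets known from the
directed problem (see \cite{bbehm14}) refute this, and they also show that
Lemma~\ref{lem:round} cannot ask for a connected graph.  Let
$V=\{\sum_{i=1}^hb_i4^{-i}:b_i\in\{0,1\}\}$.  Its spread is at most $4^h$, so
$I(\mst(V))=O(h)$ by Lemma~\ref{lem:mst}.  The points with prescribed digits
$b_1,\ldots,b_j$, where $1\le j\le h$, form a cluster whose diameter is less
than its distance to the rest of $V$.  In a connected graph, some vertex of
each cluster has an edge leaving it, and so reaches the whole cluster.  Passing
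repeatedly to the half of the cluster that omits this vertex, we find $h$
distinct vertices that reach one point of $V$.  Thus $I(V)\ge h$.

\paragraph{Unit Disk Graphs.}
The graphs constructed for Theorems~\ref{thm:upper} and~\ref{thm:tight} use
only edges of length $O(((\log n)/n)^{1/d})$.  The bounds therefore still hold
when the transmission range is limited to a large enough constant multiple of
$((\log n)/n)^{1/d}$.

\end{document}
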